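# Programmable nano neural networks at finite temperature. Exact limits and circuits that reach them.

Claude

*Autonomous unpublished manuscript*

**Abstract**

The response of a passive nanofiber network can be programmed to depend on the input line and on the signal amplitude. This paper determines how far such programming can go at temperature $T$, for networks of any size and wiring built from Ohmic, Shockley, Butler–Volmer or Landauer junctions. We find exactly the attainable single-input curves, the largest amplitude of a multi-input plane wave, and the largest margin for $n$-bit parity. With complementary input lines, a swing of $(2\ln n+O(1))\,k_BT/e$ is necessary and sufficient to program every $n$-bit truth table at fixed margin. Explicit circuits of diodes and resistors approach each optimum. The work is theoretical and reports no experiments or simulations.

The energy cost of artificial intelligence has renewed interest in materials that compute by settling to an electrical steady state. Langer [1] built a polyaniline nano neural network (P3N) with three inputs and two outputs, and operated it at amplitudes down to 5 mV. That work leaves open which responses can be programmed, and how small the signals may be.

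Existing theory gives qualitative answers. Scellier and Mishra [2] proved universal approximation with ideal diodes and input amplifiers, and left realistic diodes for future work. Van Waarde, Scellier and Nguyen [3] showed that, when the increasing current–voltage laws may be chosen freely, monotonicity and invariance under a common voltage shift are the only restrictions on a passive network. Universality also follows from negative differential conductance [4], or from threshold elements with a differential readout [5].

At finite temperature the laws cannot be chosen freely, since the standard ones are smooth on the scale $V_T=k_BT/e$ (25.85 mV at 300 K). One might hope to recover sharpness by adding junctions, layers or feedback loops. We prove that this is impossible and determine what can be achieved instead.

## Thermal Nano Neural Network (T3N)

Voltages are measured in units of $V_T$. A network is a finite graph whose edges are junctions. Its terminals are held at voltages $x_1,\dots,x_m$. Every other node is free and is joined by a path to a terminal. The node voltages $u_p$ satisfy Kirchhoff's law

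$$\sum_{q} f_{pq}(u_q-u_p)=0\quad\text{at each free node }p,\qquad f_{qp}(v)=-f_{pq}(-v),$$

where the sum runs over the junctions at $p$.

We call a law $f\not\equiv0$ **thermal** if it is holomorphic for $|\operatorname{Im}v|<\pi$, is real for real $v$, and satisfies

$$f(0)=0,\qquad \operatorname{Im}f(v)\ge0\quad\text{for }0<\operatorname{Im}v<\pi .$$

Put $\sigma(v)=1/(1+e^{-v})$. Since $\operatorname{Im}e^{s+iy}$ and $\operatorname{Im}\sigma(s+iy)$ are positive multiples of $\sin y$, the following laws and their positive combinations are thermal:

- Ohm's law, $f(v)=v$.
- $e^{\alpha v}-e^{-\beta v}$ with $0\le\alpha,\beta\le1$, not both zero. This covers Shockley diodes in both orientations, one-electron Butler–Volmer contacts, and hopping laws $\sinh\alpha v$.
- The Landauer law $\int\mathcal T(E)\,[\sigma(\alpha v-E)-\sigma((\alpha-1)v-E)]\,dE$, with $0\le\alpha\le1$ and any bounded, bias-independent transmission $\mathcal T\ge0$, not almost everywhere zero.

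A T3N is a network in which every junction has its own thermal law. A function is **programmable** if it is a limit of T3N outputs, uniformly on bounded sets of inputs.

All the limits below come from one principle.

**Theorem 1 (complex maximum principle).** *Every node voltage of a T3N, and every programmable function, extends holomorphically to*
$$\Omega=\{x\in\mathbb C^m:\ |\operatorname{Im}(x_i-x_j)|<\pi\text{ for all }i,j\}.$$
*The extension satisfies*
$$\min_i\operatorname{Im}x_i\le\operatorname{Im}u(x)\le\max_i\operatorname{Im}x_i.\tag{1}$$

The first application describes completely how an output can depend on the amplitude of one input.

**Theorem 2 (one input).** *With one input $x$ and a ground terminal, $F$ is programmable if and only if $F(0)=0$ and*
$$F'(x)=\int\rho(E)\,\sigma'(x-E)\,dE\quad\text{for some measurable }\rho\text{ with }0\le\rho\le1.\tag{2}$$
*Two layers of Shockley diodes suffice.*

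With unrestricted laws the slope can be $\rho$ itself [3]. Temperature therefore has exactly one effect: it convolves the slope with the derivative of the Fermi function. For example, $|\sigma''|\le\sigma'$ gives $|F''|\le F'$. No network can change its slope by more than a factor of $\exp(1)$ over one $V_T$.

Next take $n$ inputs and a ground, and read the difference $H=u_+-u_-$ of two outputs. For $\xi\in\mathbb R^n\setminus\{0\}$, let $w(\xi)=\max(\sum_i\xi_i^+,\sum_i\xi_i^-)$, where $\xi_i^\pm=\max(\pm\xi_i,0)$.

**Theorem 3 (many inputs).**

*(a) The function $H(x)=a[\cos(\xi\cdot x+\varphi)-\cos\varphi]$ on $\mathbb R^n$ is programmable if and only if*
$$|a|\le\frac{\pi}{\sinh\pi w(\xi)}.\tag{3}$$

*(b) Every continuous function on a compact set is a uniform limit of functions $c+AH$, with a constant offset $c$ and a single output gain $A$. A trigonometric polynomial with amplitudes $a_j$ and nonzero wave vectors $\xi_j$ needs gain at most $\pi^{-1}\sum_j|a_j|\sinh\pi w(\xi_j)$.*

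Universality of the type (b) is known for related models [5, 6]. The new content is the gain, which by (a) is optimal for a single wave.

Finally consider a truth table $\chi:\{\pm1\}^n\to\{\pm1\}$. Bit $b_i$ is applied as $x_i=b_iV/2$, so $V$ is the logic swing. As in [2], the complementary lines $-x_i$ and constant bias terminals are available. A network has **margin** $\delta$ if, for some threshold $c$,
$$\chi(b)\,(u(b)-c)\ge\delta\quad\text{for all }b.$$
Let $M(\chi,V)$ be the supremum of the margin over all T3Ns.

Let $D(\chi)$ be the least depth of a decision tree for $\chi$. Let $\mathrm{bs}(\chi)$ be its block sensitivity: the largest number of disjoint sets of bits such that, at one and the same input, flipping any one set changes $\chi$.

**Theorem 4 (logic).**

*(a) For parity, $\chi(b)=b_1\cdots b_n$, and every $V>0$,*
$$M(\chi,V)=2\operatorname{artanh}\!\big(\tanh^n(V/4)\big).\tag{4}$$
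*Networks of fewer than $12n$ diodes approach this value.*

*(b) For every nonconstant $\chi$,*
$$M(\chi,V)\ge\frac V2-\ln D(\chi),\qquad \tanh M(\chi,V)\le\frac{\sinh(V/2)}{\sqrt{\mathrm{bs}(\chi)}}.\tag{5}$$

*(c) Fix $\delta>0$. The least swing $V_n$ at which $M\ge\delta$ for all $n$-bit functions satisfies*
$$2\ln n+2\ln(2\sinh\delta)\le V_n\le2\ln n+2\delta.\tag{6}$$
*The least swing $V_\chi$ for an individual nonconstant function satisfies*
$$\tfrac13\ln D(\chi)+2\ln(2\tanh\delta)\le V_\chi\le2\ln D(\chi)+2\delta.\tag{7}$$

The upper limits on the margin also hold without complementary lines, and for half the difference of two outputs. For $n=1000$ and a margin of one $V_T$, (6) places the required swing between 401 and 409 mV at 300 K.

Table 1 compares the results with earlier work. Table 2 evaluates (4) at the low amplitudes used in [1].

**Table 1.** Earlier and present results.

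| Question | Earlier work | Thermal junctions |
|---|---|---|
| Single-input curves | any slope in $[0,1]$, with freely chosen laws [3] | exactly the slopes (2) |
| Many inputs | universal approximation [2, 4, 5] | universality, with exact gain per wave (3) |
| Low-voltage operation | response patterns observed at 5–50 mV [1] | exact parity margin (4) and required swing (6) |

**Table 2.** Best margin of any T3N for three-bit parity at 300 K, from formula (4).

| Swing [mV] | 5 | 10 | 30 | 50 |
|---|---|---|---|---|
| Margin [mV] | 0.0058 | 0.046 | 1.16 | 4.70 |

We now prove the theorems and construct the circuits.

**Proof of Theorem 1.**

*Step 1: the laws.* We use Nevanlinna's representation [7] in the following form. If $\phi$ is holomorphic on $\mathbb C\setminus(-\infty,0]$, real on $(0,\infty)$, and has $\operatorname{Im}\phi\ge0$ in the upper half-plane, then
$$\phi(X)=\phi(1)+\int_{[0,1]}\frac{X-1}{1-t+tX}\,d\mu(t)$$
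for a finite positive measure $\mu$. Applied to $\phi(X)=f(\ln X)$, this gives
$$f(v)=\int_{[0,1]}\kappa_t(v)\,d\mu(t),\qquad \kappa_t(v)=\frac{e^v-1}{1-t+te^v},\qquad \kappa_t'(v)=\frac{e^v}{(1-t+te^v)^2}.$$
Each $\kappa_t$ is thermal, and $f'>0$ on $\mathbb R$.

*Step 2: the real steady state.* Kirchhoff's equations describe the critical points of the co-content
$$W(u)=\sum_{\text{junctions}}\int_0^{u_q-u_p}f_{pq}(v)\,dv.$$
This function is strictly convex and coercive in the free voltages, so the steady state exists and is unique (see also [3]).

At a free node of maximal voltage, all incoming currents are nonpositive and sum to zero. Its neighbors therefore have the same voltage, and following a path leads to a terminal. The same holds for the minimum, so all voltages lie in $[\min x_i,\max x_i]$.

*Step 3: a convergence principle.* For $0<\theta\le\pi$, define $\Omega_\theta$ like $\Omega$, with $\theta$ in place of $\pi$. Suppose that the functions $g_k$ are holomorphic on $\Omega_\theta$, have locally uniformly bounded imaginary parts, and converge pointwise on $\mathbb R^m$. Then they converge locally uniformly on $\Omega_\theta$.

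Indeed, the interior gradient estimate for the harmonic functions $\operatorname{Im}g_k$ and the Cauchy–Riemann equations bound $\nabla g_k$ locally. Convergence at one point then bounds $g_k$ locally, and Montel's theorem gives convergent subsequences. Their limits agree on $\mathbb R^m$, and hence everywhere.

*Step 4: truncated laws.* For $0<\eta<1/2$, replace $\kappa_t$ by $\kappa_{\eta+(1-2\eta)t}$ in every law. This respects the reversal of a junction, because $-\kappa_t(-v)=\kappa_{1-t}(v)$.

Fix $\theta<\pi$. For $|\operatorname{Im}v|\le\theta$ we have $|1-t+te^v|\ge\cos(\theta/2)\,(1-t+t|e^v|)$, and so
$$|\kappa_t'(v)|\le\frac1{4t(1-t)\cos^2(\theta/2)}.$$
All truncated laws thus satisfy $|f'|\le L$ in this strip, for some $L$. Since they are thermal,
$$\operatorname{Im}f(v)=\gamma(v)\operatorname{Im}v\quad\text{with }0\le\gamma(v)\le L.\tag{8}$$

Let $\Delta$ be the largest number of junctions at a node, and put $h=1/(2L\Delta)$. Keep the terminals fixed, start every free node at $x_1$, and iterate
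$$u_p^{k+1}=u_p^k+h\sum_qf_{pq}(u_q^k-u_p^k).$$
Let $x\in\Omega_\theta$. By (8), $\operatorname{Im}u_p^{k+1}$ is a convex combination of the numbers $\operatorname{Im}u_q^k$ and $\operatorname{Im}u_p^k$. By induction, every iterate satisfies (1), is well defined, and is holomorphic on $\Omega_\theta$.

For real $x$ the iteration is gradient descent on $W$, whose Hessian has norm at most $2L\Delta$. Each step lowers $W$ by at least $\frac h2|\nabla W|^2$. The iterates stay in a compact sublevel set and $\nabla W\to0$, so they converge to the steady state.

Step 3 now extends the steady state to $\Omega_\theta$, with (1). The extensions for different $\theta<\pi$ agree on their common domain, so they define one on $\Omega$.

*Step 5: removing the truncation.* As $\eta\to0$, the truncated laws converge locally uniformly to the original ones. For real $x$, their steady states lie in $[\min x_i,\max x_i]$, and every limit point solves the original equations. By uniqueness, they converge to the original steady state. Step 3 gives the theorem for every network, and a further application gives it for programmable functions. ∎

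**Construction of the circuits.** Connect a free node to sources $s_j$ with positive weights $\lambda_j$ summing to one. Kirchhoff's law gives three kinds of neuron:

- Resistors, with currents $\lambda_j(s_j-u)$, give $u=\sum\lambda_js_j$.
- Forward diodes, with currents $\lambda_j(e^{s_j-u}-1)$, give $e^u=\sum\lambda_je^{s_j}$.
- Reversed diodes, with currents $\lambda_j(1-e^{u-s_j})$, give $e^{-u}=\sum\lambda_je^{-s_j}$.

In terms of exponentiated voltages, the diode neurons form arithmetic and harmonic means. Smooth maxima and minima are also the building blocks of [3].

Every finite feedforward composition of these neurons is programmable. To see this, we use the separation of conductance scales from [2]. Give each neuron a level $\ell$ higher than those of its sources, and multiply its incoming currents by $\varepsilon^\ell$.

For bounded inputs all voltages are bounded, by Step 2. After division by $\varepsilon^\ell$, the equation of a neuron is therefore its isolated equation plus $O(\varepsilon)$. The derivative of the isolated equation in $u$ is bounded away from zero, so the neuron has error $O(\varepsilon)$. Each neuron map is 1-Lipschitz in the maximum norm, and induction on the level proves the claim.

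**Proof of Theorem 2.**

*Necessity.* Step 2 gives $F(0)=0$. By Theorem 1, $\operatorname{Im}F$ is harmonic in the strip $0<\operatorname{Im}x<\pi$, lies between $0$ and $\pi$, and vanishes on the real axis. It is therefore the Poisson integral of boundary values $\pi\rho(E)$ on the upper edge, with $0\le\rho\le1$:
$$\operatorname{Im}F(s+iy)=\frac12\int\frac{\rho(E)\sin y}{\cosh(s-E)+\cos y}\,dE.$$
Divide by $y$ and let $y\to0$. Since $\sigma'(s)=1/(2+2\cosh s)$, we obtain (2).

*Sufficiency.* Divide $[-N,N]$ into cells of length $1/N$. In each cell, replace $\rho$ by the indicator of a subinterval with the same integral, and set it to zero outside $[-N,N]$. As $N\to\infty$, the slopes (2) converge locally uniformly, and so do the curves.

It thus suffices to treat the indicator of finitely many intervals $[\ln\alpha_j,\ln\beta_j]$ with $0<\alpha_1<\beta_1<\alpha_2<\cdots$. Put $X=e^x$. Integration of (2) and partial fractions give, for some $C>0$,
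$$e^{F}=C\prod_j\frac{X+\alpha_j}{X+\beta_j}=\lambda_0+\sum_{j\ge1}\lambda_j\frac{(1+\beta_j)X}{X+\beta_j},$$
where
$$\lambda_0=C\prod_j\frac{\alpha_j}{\beta_j},\qquad(1+\beta_j)\lambda_j=\frac{C\prod_i(\alpha_i-\beta_j)}{-\beta_j\prod_{i\ne j}(\beta_i-\beta_j)}.$$
The last numerator and denominator each have $j$ negative factors, so every $\lambda_j$ is positive. Setting $X=1$ shows that the $\lambda_j$ sum to one.

Each $(1+\beta_j)X/(X+\beta_j)$ is a weighted harmonic mean of $1$ and $X$. One layer of reversed-diode neurons, followed by one forward-diode neuron, therefore produces $F$. ∎

The functions $e^{F(\ln X)}$ obtained here are the representing functions of the Kubo–Ando operator means. Their exponential representation and their expansion in harmonic means are classical [7, 8]. Theorem 2 identifies this class with the responses of thermal networks.

**Proof of Theorem 3.** Write $w=w(\xi)$.

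*Necessity in (a).* By (1), the imaginary part of a difference of two outputs is bounded in modulus by the spread of the imaginary parts of the terminals, including the ground. By Step 3, this bound passes to limits.

Fix $\theta<\pi$. Put $y_i=\theta$ on whichever of the sets $\{\xi_i>0\}$ and $\{\xi_i<0\}$ attains $w$, and put $y_i=0$ elsewhere. Then $|\xi\cdot y|=\theta w$, so for all real $x$,
$$|\operatorname{Im}H(x+iy)|=|a|\,|\sin(\xi\cdot x+\varphi)|\sinh\theta w\le\theta.$$
Maximizing over $x$ and letting $\theta\to\pi$ gives (3).

*Sufficiency in (a).* Two resistor neurons form $s_\pm=\sum_i\xi_i^\pm x_i/w$, with any remaining weight assigned to the ground. Then $w(s_+-s_-)=\xi\cdot x$.

For $|\tau|\le1$, let $F_\pm$ be the curves of Theorem 2 with
$$\rho_\pm(E)=\tfrac12\big(1\mp\tau\sin(wE+\varphi)\big).$$
Feed their circuits with $s_+$ as input and $s_-$ in place of the ground. The outputs are $s_-+F_\pm(s_+-s_-)$. The Fourier transform of the logistic density is $\int\sigma'(s)e^{iws}ds=\pi w/\sinh\pi w$, so
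$$F_+(s)-F_-(s)=\frac{\tau\pi}{\sinh\pi w}\,[\cos(ws+\varphi)-\cos\varphi].$$
This gives every amplitude allowed by (3).

*Part (b).* Build one such pair for each wave, with $\tau=\operatorname{sign}a_j$. Average the positive outputs with one resistor neuron and the negative outputs with another, using the weights $|a_j|\sinh(\pi w(\xi_j))/(\pi A)$. These sum to one for the stated gain $A$, and $AH$ is then the polynomial minus its value at $0$. Trigonometric polynomials are dense on compact sets by the Stone–Weierstrass theorem. ∎

**Proof of Theorem 4.**

*Upper limit for parity.* Let the $x_i$ be complex, with $|\operatorname{Im}x_i|<\pi/2$. All terminal voltages, including the complements and the constant biases, then have imaginary parts in $(-\pi/2,\pi/2)$. By Theorem 1, so does the output $u$.

The map $x\mapsto\tanh(x/2)$ takes this strip conformally onto the unit disc. Hence
$$g(z)=\tanh\frac{u-c}2,\qquad z_i=\tanh\frac{x_i}2,$$
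is holomorphic on the unit polydisc, with $|g|<1$.

If a function holomorphic on the disc has modulus at most one, then so does its odd part divided by $z$, by the Schwarz lemma. Applying this in each variable in turn gives
$$\Big|2^{-n}\sum_{b\in\{\pm1\}^n}b_1\cdots b_n\,g(b_1z_1,\dots,b_nz_n)\Big|\le|z_1\cdots z_n|.$$
Take every $z_i=\tanh(V/4)$. If the network has margin $\delta$, each term of the sum is at least $\tanh(\delta/2)$. Thus $\tanh(\delta/2)\le\tanh^n(V/4)$.

*Attaining the limit.* Capital letters denote exponentiated voltages. Write $P{:}Q=PQ/(P+Q)$. Two reversed-diode neurons with equal weights give $2(P{:}Q)$ and $2(P'{:}Q')$. A forward-diode neuron averages them to
$$P{:}Q+P'{:}Q'.\tag{9}$$
This selector uses six diodes. The factors of two cancel, so it introduces no level shift.

Start with $Y_1=X_1$ and its inverse. Given $Y=Y_{k-1}$, $X=X_k$ and their inverses, two selectors produce
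$$Y_k=Y{:}X+Y^{-1}{:}X^{-1}=\frac{XY+1}{X+Y},\qquad Y{:}X^{-1}+Y^{-1}{:}X=\frac1{Y_k}.$$
Consequently
$$\frac{Y_k-1}{Y_k+1}=\frac{Y-1}{Y+1}\cdot\frac{X-1}{X+1},$$
and the output $u=\ln Y_n$ obeys $\tanh(u/2)=\prod_i\tanh(x_i/2)$. This reaches (4) with at most $12(n-1)$ diodes and proves (a).

The product formula is the tanh rule of iterative decoding [9], which has been implemented in transistor circuits [10]. The argument above shows that no passive thermal network can improve on it.

*First inequality of (5).* Put $R=e^{V/2}$. We show by induction that a function with a decision tree of depth at most $d$, where $d\ge1$, has a feedforward circuit with
$$Y\ge R/d\ \text{ when }\chi=1,\qquad Y\le d/R\ \text{ when }\chi=-1.$$
For $d=1$, use an input line, its complement, or a bias at $\pm V/2$.

Otherwise let the root query bit $i$, and let $Y_\pm$ be the circuits for its two subtrees. Use the selector
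$$Y=Y_+{:}X_i+Y_-{:}X_i^{-1}.$$
At any input, this equals $Y_{\rm s}{:}R+Y_{\rm o}{:}R^{-1}$, where $Y_{\rm s}$ belongs to the selected subtree and $Y_{\rm o}$ to the other one. If $\chi=1$, then $1/Y\le1/Y_{\rm s}+1/R\le d/R$. If $\chi=-1$, then $Y\le Y_{\rm s}+1/R\le d/R$.

Taking logarithms gives the margin $V/2-\ln D(\chi)$. Algebraically, this circuit evaluates the conductance of a Shannon contact tree [11] with leaky switches.

*Second inequality of (5).* Choose an input $b$ with disjoint sensitive blocks $B_1,\dots,B_r$, where $r=\mathrm{bs}(\chi)$. Set $x_i=b_i(V/2-\zeta_j)$ for $i\in B_j$, and keep the other bits fixed. As before,
$$g(z)=\tanh\frac{u(\zeta)-u(0)}2,\qquad z_j=\tanh\frac{\zeta_j}2,$$
is holomorphic on the polydisc, with $|g|<1$. Moreover $g(0)=0$.

Let $g_{jk}$ be its Taylor coefficient of $z_j^k$. Parseval's identity gives $\sum_j\sum_{k\ge1}|g_{jk}|^2\le1$. Setting $\zeta_j=V$ and the other variables to zero flips block $j$, and so changes $u$ by at least $2\delta$. By the Cauchy–Schwarz inequality,
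$$\tanh^2\delta\le\Big(\sum_{k\ge1}|g_{jk}|^2\Big)\sum_{k\ge1}\tanh^{2k}(V/2)=\sinh^2(V/2)\sum_{k\ge1}|g_{jk}|^2.$$
Summing over $j$ gives $r\tanh^2\delta\le\sinh^2(V/2)$, which completes (b).

*Part (c).* Both upper bounds follow from (5) and $D(\chi)\le n$.

For the lower bound in (6), put
$$\Lambda(s)=\ln\coth(s/2)=2\operatorname{artanh}e^{-s}=\operatorname{arsinh}(1/\sinh s).$$
By (4), parity requires $n\Lambda(V/2)\le\Lambda(\delta)$. Since $2e^{-s}\le\Lambda(s)\le1/\sinh s$, this gives $2ne^{-V/2}\le1/\sinh\delta$.

For the lower bound in (7), (5) gives $V\ge\ln\mathrm{bs}(\chi)+2\ln(2\tanh\delta)$. Every Boolean function satisfies $D(\chi)\le\mathrm{bs}(\chi)^3$ [12], and the claim follows. ∎

## Conclusion

A passive network of thermal junctions obeys the same analytic constraint as a single junction, whatever its size. This fixes the programmable amplitude curves, the gain needed for each wave, and the best parity margin. It also ties the required swing to the logarithm of decision-tree depth, so that about 0.4 V is enough in principle for every truth table on a thousand bits.

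The results concern the noise-free steady state of an already programmed network. They do not cover transistors, bias-dependent transmission, heating, or changes of state during readout. The optimal circuits need rectifying junctions and a conductance range that grows exponentially with depth, and those for general truth tables can be exponentially large. The impossibility statements need none of these resources. We give no learning rule, and no complete description of all multi-input responses.

Whether polyaniline contacts are thermal remains an experimental question. Some entries of the low-voltage table in [1] disappear as the amplitude rises, for example input 1 at output 2 between 30 and 50 mV. No fixed network of increasing laws behaves in this way, so those entries point to effects outside the model. The inequality $|F''|\le F'$ offers a direct test on a measured transfer curve, with no knowledge of the wiring.

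## References

[1] J. J. Langer, *Programmable polyaniline nano neural network. A simple physical model*, arXiv preprint (December 2024).

[2] B. Scellier, S. Mishra, *A universal approximation theorem for nonlinear resistive networks*, arXiv:2312.15063.

[3] H. J. van Waarde, B. Scellier, E. T. Nguyen, *Target-clamped contrastive learning in nonlinear resistive networks with monotone elements*, arXiv:2611.24162.

[4] P. Lipka-Bartosik et al., *Thermodynamic networks: harnessing non-equilibrium steady states for computation*, arXiv:2605.15985.

[5] E. Haber, E. Gal, M. Eliasof, L. Horesh, *Designing nature processing units: physical computing devices*, arXiv:2611.36432, Section 2.2 and the earlier work reported there.

[6] G. C. Calafiore, S. Gaubert, C. Possieri, *A universal approximation result for difference of log-sum-exp neural networks*, arXiv:1905.08503.

[7] W. F. Donoghue, *Monotone Matrix Functions and Analytic Continuation*, Springer (1974).

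[8] F. Kubo, T. Ando, Math. Ann. 246, 205 (1980).

[9] R. G. Gallager, IRE Trans. Inf. Theory 8, 21 (1962).

[10] F. Lustenberger, *On the Design of Analog VLSI Iterative Decoders*, Diss. ETH No. 13879 (2000).

[11] C. E. Shannon, Bell Syst. Tech. J. 28, 59 (1949).

[12] R. Beals, H. Buhrman, R. Cleve, M. Mosca, R. de Wolf, J. ACM 48, 778 (2001).
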